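\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\ev}{ev}

\begin{document}

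\title[A counting proof of Pieloch's theorem]{A counting proof of Pieloch's theorem on rationally connected symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pieloch's theorem that a non-zero genus zero Gromov-Witten invariant through a point and a submanifold $Z \subset X$ forces the image of $\pi_1(Z)$ to have finite index in $\pi_1(X)$. The spheres being counted fall into classes indexed by the cosets, and all classes have the same signed count. The accompanying statement about second homology follows by moving a degree two class from one marked point to another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Throughout, $(X,\Omega)$ is a closed connected symplectic manifold. As in \cite{Pieloch}, Gromov-Witten invariants are those of Cieliebak-Mohnke \cite{CM}.

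\begin{defn}
We call $(X,\Omega)$ \emph{enumeratively rationally connected} if some genus zero Gromov-Witten invariant with two point insertions is non-zero.
\end{defn}

We give a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.2]{Pieloch}}]\label{thm:main}
Let $h: Z \to X$ be a closed connected oriented submanifold. Suppose that
\[ \GW_{0,k+2}^A(X,\Omega;[\pt],[Z],A_1,\dots,A_k) \neq 0 \]
for a spherical class $A \in H_2(X;\IZ)$ and classes $A_1,\dots,A_k \in H_\bullet(X;\IZ)$.\footnote{If $Z$ is disconnected, apply the theorem to a component with non-zero invariant. We assume from now on that $A \neq 0$. For $A=0$ the invariant is a triple intersection number, so the hypothesis forces $Z=X$ and there is nothing to prove.}
\begin{enumerate}
\item The subgroup $h_*\pi_1(Z)$ has finite index in $\pi_1(X)$.
\item If $A$ is $\Omega$-indecomposable, then $H_2(X;\IQ) = h_*H_2(Z;\IQ) + \IQ A$.
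\end{enumerate}
\end{thm}

Taking $Z$ to be a point gives:

\begin{cor}
An enumeratively rationally connected symplectic manifold has finite fundamental group. If the class $A$ of the non-zero invariant is $\Omega$-indecomposable, then $H_2(X;\IQ) = \IQ A$.
\end{cor}

This is a symplectic counterpart of Campana's theorem that smooth rationally connected projective varieties are simply connected \cite{Campana}; see also \cite[Corollary 4.18]{Debarre}.

The only earlier proof of Theorem \ref{thm:main} that we know is Pieloch's. It cuts the moduli space down by every constraint except the point, which produces a top-dimensional pseudocycle in $X$. It then shows that this pseudocycle is non-zero, and studies it using Zinger's comparison of pseudocycles with singular homology \cite{Zinger} and a universal curve. To carry this out, an intersection product for pseudocycles of arbitrary dimensions is built in \cite{Pieloch}, along with a K\"unneth-type formula for it.

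We never form the cut-down pseudocycle, and need neither the product, nor the formula, nor Zinger's results. Part (i) is proved with a finite set and a compact $1$-manifold, and part (ii) with one cup product. From Gromov-Witten theory we quote only two descriptions of the invariants, Theorems \ref{thm:CM} and \ref{thm:indec}, both of which are also inputs to \cite{Pieloch}. The proof of (i) also gives a divisibility statement for the index, see Remark \ref{rem:divides}.

\begin{rem}
Several ideas below come from earlier work. That (i) should rest on covering spaces and the simple connectivity of $S^2$ is already in \cite{Pieloch}. So are the compactification in Subsection \ref{subsec:indec} and the use of the Gysin sequence for (ii). Our count adapts Hopf's observation that the root classes of a map between closed oriented manifolds of the same dimension all have the same multiplicity \cite{Hopf, BS}. The identity $f_0^*\alpha = f_1^*\alpha$ in Proposition \ref{prop:cup} is a topological version of a very special case of the divisor relation of Lee-Pandharipande \cite[Theorem 1]{LP}.
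\end{rem}

\subsection{Idea of proof}

Suppose that the invariant is a signed count of finitely many spheres through two points $x$ and $z$. Since $S^2$ is simply connected, each of these spheres determines a homotopy class of paths from $z$ to $x$, which we call its label. Let $n_a$ be the signed count of the spheres with label $a$.

Now move $x$ once around a loop $\lambda$. The usual cobordism, which shows that the count does not depend on $x$, carries the labels along. When $x$ returns, the label $a$ has become $a\lambda$. Hence $n_a = n_{a\lambda}$, and all the $n_a$ are equal. Their sum is non-zero and involves only finitely many spheres, so there are only finitely many labels. For general $Z$, the labels are the cosets of $h_*\pi_1(Z)$.

For (ii), when $A$ is indecomposable, a class $\alpha \in H^2(X;\IQ)$ that vanishes on $A$ can be moved freely between marked points. If $\alpha \neq 0$, then it is a factor of the point class. If $\alpha$ also vanishes on $Z$, then moving this factor from the point to $Z$ kills the invariant.

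\subsection{Outline of paper}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:GW} recalls the two descriptions of the invariants and extracts one property from each. Section \ref{sec:pseudo} recalls how a pseudocycle is intersected with a closed manifold.

\section{Proof of main result}\label{sec:proof}

We prove one purely topological proposition for each part of Theorem \ref{thm:main}, and then apply them to the moduli spaces of Section \ref{sec:GW}.

\begin{notn}
The components of a map $f$ into $X^{k+2}$ are written $f_0,\dots,f_{k+1}$. Given a pseudocycle $f: M \to X^{k+2}$ and a map $c: W \to X^{k+2}$, put
\[ I(c) = \{ (m,w) \in M \times W \mid f(m) = c(w) \}. \]
If $W$ is a closed oriented manifold of complementary dimension and $c$ is generic, then $I(c)$ is a finite set of signed points whose total is the intersection number $f \cdot c$; see Lemma \ref{lem:generic}. Cohomology has rational coefficients.
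\end{notn}

\begin{prop}\label{prop:count}
Let $f: M \to X^{k+2}$ be a pseudocycle such that $f_0$ and $f_1$ are homotopic. Let $c: W \to X^{k+2}$ be a map from a closed oriented manifold of complementary dimension. Suppose that $c_0$ is homotopic to a constant map and that $c_1$ lifts to a connected covering space $p: \widehat X \to X$. If $f \cdot c \neq 0$, then the number of sheets of $p$ is finite and divides $f \cdot c$.
\end{prop}

\begin{proof}
The hypotheses depend only on the homotopy class of $c$, so we may take $c$ generic. Fix a lift $\widehat c_1$ of $c_1$, and a continuous family of paths $\gamma_m$ from $f_1(m)$ to $f_0(m)$. Fix also a homotopy from a constant map $x$ to $c_0$. Lifting it, starting from $a \in p^{-1}(x)$, gives a lift $\widehat c_0^{\,a}$ of $c_0$. For each $w \in W$, the map $a \mapsto \widehat c_0^{\,a}(w)$ is a bijection from $p^{-1}(x)$ to $p^{-1}(c_0(w))$.

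If $(m,w) \in I(c)$, then $\gamma_m$ runs from $c_1(w)$ to $c_0(w)$. So its lift starting at $\widehat c_1(w)$ ends at $\widehat c_0^{\,a}(w)$ for exactly one $a$, which we call the \emph{label} of $(m,w)$. Let $n_a$ be the signed count of the points with label $a$. Then
\[ f \cdot c = \sum_{a \in p^{-1}(x)} n_a, \]
and only finitely many terms are non-zero. It therefore suffices to prove that $n_a = n_b$ for all $a$ and $b$.

The maps $\widehat c_0^{\,a}$ and $\widehat c_0^{\,b}$ are homotopic to constants in the connected manifold $\widehat X$, and hence to each other. Project such a homotopy to $X$, and keep $c_1,\dots,c_{k+1}$ fixed. The result is a homotopy $C: [0,1] \times W \to X^{k+2}$ from $c$ to itself such that
\begin{itemize}
\item $C_0$ lifts to a homotopy $\widehat C_0$ from $\widehat c_0^{\,a}$ to $\widehat c_0^{\,b}$, and
\item $C_1$ lifts to a homotopy $\widehat C_1$ from $\widehat c_1$ to itself.
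\end{itemize}
Both properties persist when $C$ is deformed relative to its ends. So by Lemma \ref{lem:generic} we may assume that $I(C)$ is a compact oriented $1$-manifold with boundary $\{1\} \times I(c) - \{0\} \times I(c)$.

The map $(m,t,w) \mapsto f_0(m)$ on $I(C)$ has two continuous lifts to $\widehat X$. One is $\widehat C_0(t,w)$. The other is the endpoint of the lift of $\gamma_m$ that starts at $\widehat C_1(t,w)$. The set where these agree is open and closed in $I(C)$, so it is a compact oriented $1$-manifold. Its boundary consists of the points with label $b$ at $t=1$, minus the points with label $a$ at $t=0$. Hence $n_a = n_b$.
\end{proof}

\begin{prop}\label{prop:cup}
Let $\pi: \sC \to \sN$ be an oriented $S^2$-bundle over a manifold, and let $e: \sC \to X$ be a map whose restriction to each fibre represents $A$. Let $s_0,s_1: M \to \sC$ be maps with $\pi \circ s_0 = \pi \circ s_1$, and put $f_i = e \circ s_i$. If
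\[ f_0^*\PD[\pt] \cup f_1^*\PD[Z] \neq 0, \]
then $H_2(X;\IQ) = h_*H_2(Z;\IQ) + \IQ A$.
\end{prop}

\begin{proof}
If not, there is a non-zero $\alpha \in H^2(X)$ with $h^*\alpha = 0$ and $\langle \alpha, A \rangle = 0$. In the Gysin sequence
\[ H^2(\sN) \xrightarrow{\ \pi^*\ } H^2(\sC) \longrightarrow H^0(\sN), \]
the second map is evaluation on the fibres. So $e^*\alpha$ is pulled back from $\sN$, which gives $f_0^*\alpha = f_1^*\alpha$. By Poincar\'e duality, $\PD[\pt] = \beta \cup \alpha$ for some $\beta \in H^\bullet(X)$. Therefore
\[ f_0^*\PD[\pt] \cup f_1^*\PD[Z] = f_0^*\beta \cup f_1^*\bigl(\alpha \cup \PD[Z]\bigr). \]
This is zero, because $\alpha \cup \PD[Z]$ is dual to $h_*(h^*\alpha \cap [Z]) = 0$. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Thom \cite{Thom}, every integral homology class of $X$ has a non-zero multiple represented by a smooth map from a closed oriented manifold. The invariant is multilinear, so we may assume that each $A_i$ is represented by such a map $g_i: Z_i \to X$. Put
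\[ c = \pt \times h \times g_1 \times \cdots \times g_k: Z \times Z_1 \times \cdots \times Z_k \to X^{k+2}. \]
The pseudocycle $\ev$ of Theorem \ref{thm:CM} satisfies $\ev \cdot c \neq 0$, and $\ev_0$ is homotopic to $\ev_1$ by Lemma \ref{lem:homotopic}. Let $p$ be the covering that corresponds to the subgroup $h_*\pi_1(Z)$. Then $h$ lifts to it, and hence so does $c_1$. By Proposition \ref{prop:count}, $p$ has finitely many sheets. Their number is the index of $h_*\pi_1(Z)$.

(ii) By Lemma \ref{lem:closed}, the invariant is, up to sign, the integral of a cup product that has $\ev_0^*\PD[\pt] \cup \ev_1^*\PD[Z]$ as a factor. This factor is thus non-zero, and Proposition \ref{prop:cup} applies to the data of Notation \ref{notn:closed}.
\end{proof}

\begin{rem}\label{rem:divides}
Suppose that the $A_i$ themselves are represented by closed oriented manifolds. Then the proof shows that the index of $h_*\pi_1(Z)$ divides the integer $\ev \cdot c$, which is $\ell!$ times the invariant. If $X$ is monotone and $k \geq 1$, one can run the same argument on the pseudocycle of simple spheres from \cite[Sections 6.6 and 7.1]{MS}, using $z_2$ in place of $y_1$ in Lemma \ref{lem:homotopic}. The index then divides the integer-valued invariant defined there. In particular, if such an invariant with two point insertions equals $\pm 1$, then $X$ is simply connected. Whether every enumeratively rationally connected manifold is simply connected is \cite[Question 1.4]{Pieloch}, which we do not settle.
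\end{rem}

\section{Gromov-Witten invariants}\label{sec:GW}

\subsection{The Cieliebak-Mohnke pseudocycle}

\begin{notn}
Write $G = \PGL_2(\IC)$. The construction in \cite{CM} starts from an integral symplectic form $\omega$, which we take to be a multiple of a rational perturbation of $\Omega$. It uses a Donaldson hypersurface $Y$ for $\omega$ of large degree $D$, and a generic coherent domain-dependent almost complex structure $\mathbf J$. The invariants in a class $A \neq 0$ vanish unless $\omega(A)>0$, so we may assume that $\ell = D\,\omega(A) \geq 3$. Consider the tuples
\[ (u;z_0,\dots,z_{k+1};y_1,\dots,y_\ell), \]
where $u: \IP^1 \to X$ is a $\mathbf J$-holomorphic map of class $A$, the $z_i$ and $y_j$ are pairwise distinct points of $\IP^1$, and $u(y_j) \in Y$ for all $j$. Give the set of tuples the $C^\infty$-topology, and let $\sM$ be its quotient by the reparameterization action of $G$. Define $\ev: \sM \to X^{k+2}$ by $\ev_i = u(z_i)$.
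\end{notn}

\begin{thm}[{\cite[Theorems 1.1--1.3]{CM}; see \cite{Krestiachine} for non-rational $\Omega$}]\label{thm:CM}
The space $\sM$ is a smooth oriented manifold and $\ev$ is a pseudocycle. Let $g_0,\dots,g_{k+1}$ be maps from closed oriented manifolds to $X$ that represent classes $B_0,\dots,B_{k+1}$, and whose product has dimension complementary to that of $\sM$. Then the Gromov-Witten invariant is given by
\[ \GW_{0,k+2}^A(X,\Omega;B_0,\dots,B_{k+1}) = \frac{1}{\ell!}\, \ev \cdot (g_0 \times \cdots \times g_{k+1}). \]
It is multilinear in the $B_i$ and independent of the choices made.
\end{thm}

The invariant is zero by definition when the dimensions are not complementary. We need just one further property of $\sM$.

\begin{lem}\label{lem:homotopic}
The maps $\ev_0, \ev_1: \sM \to X$ are homotopic.
\end{lem}

\begin{proof}
A unique element of $G$ takes $(z_1,y_1,z_0)$ to $(0,1,\infty)$, and it depends continuously on these three points. So each $m \in \sM$ has a unique representative with $(z_1,y_1,z_0) = (0,1,\infty)$, and its map $u_m$ depends continuously on $m$. Then $(m,t) \mapsto u_m(t)$, for $t \in [0,\infty]$, is a homotopy from $\ev_1$ to $\ev_0$.
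\end{proof}

\subsection{Indecomposable classes}\label{subsec:indec}

\begin{defn}
Let $J$ be an almost complex structure tamed by $\Omega$. We say that $A$ is \emph{$J$-indecomposable} if it is not a sum of two or more classes of non-constant $J$-holomorphic spheres. We say that $A$ is \emph{$\Omega$-indecomposable} if this holds for at least one such $J$.
\end{defn}

Indecomposability is an open condition on $J$, and it rules out both multiple covers and bubbling. This leads to the following standard description of the invariants.

\begin{thm}[{\cite[Theorem 3.1.6, Sections 6.1 and 7.1]{MS}; see Remark \ref{rem:compare}}]\label{thm:indec}
Let $A$ be $\Omega$-indecomposable, and let $J$ be generic among the $\Omega$-tame structures for which $A$ is $J$-indecomposable.
\begin{enumerate}
\item The $J$-holomorphic maps $\IP^1 \to X$ of class $A$ form an oriented manifold $\sP$. The group $G$ acts freely and properly on $\sP$, and $\sN = \sP/G$ is a closed oriented manifold.
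\item The invariant $\GW_{0,k+2}^A(X,\Omega;B_0,\dots,B_{k+1})$ is the signed count of the $G$-orbits of tuples $(u;z_0,\dots,z_{k+1})$, with $u \in \sP$ and the $z_i$ distinct, such that $(u(z_0),\dots,u(z_{k+1}))$ lies on a generic cycle representing $B_0 \times \cdots \times B_{k+1}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
Item (ii) includes the agreement of the count in \cite{MS} with the invariant of Theorem \ref{thm:CM}. We take this foundational fact as given, as does \cite[Section 3.2]{Pieloch}, and use it only for Theorem \ref{thm:main}(ii). The reference given there, \cite[Remark 1.6]{CM}, concerns semipositive manifolds. For general $X$ one can appeal to Qin's preprint \cite{Qin}, which shows that the class of the Cieliebak-Mohnke pseudocycle is $\ell!$ times the push-forward of the Fukaya-Ono virtual class. That push-forward is unchanged by deformations of $(\Omega,J)$, and the virtual class is the ordinary fundamental class when the moduli space is regular \cite{FO}.
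\end{rem}

\begin{notn}\label{notn:closed}
Let $\pi: \sC = \sP \times_G \IP^1 \to \sN$ be the $S^2$-bundle associated to the principal bundle $\sP \to \sN$. It is oriented because $G$ preserves the orientation of $\IP^1$. The map $e: \sC \to X$ given by $e([u,z]) = u(z)$ represents $A$ on each fibre. Let
\[ M = \sP \times_G (\IP^1)^{k+2} \]
be the $(k+2)$-fold fibre product of $\sC$ over $\sN$. This is a closed oriented manifold. Its projections $s_0,\dots,s_{k+1}: M \to \sC$ all have the same composition with $\pi$. Put $\ev_i = e \circ s_i$.
\end{notn}

\begin{lem}\label{lem:closed}
If $A$ is $\Omega$-indecomposable, then
\[ \GW_{0,k+2}^A(X,\Omega;B_0,\dots,B_{k+1}) = \pm \bigl\langle \ev_0^*\PD(B_0) \cup \cdots \cup \ev_{k+1}^*\PD(B_{k+1}), [M] \bigr\rangle. \]
\end{lem}

\begin{proof}
By Poincar\'e duality, the right-hand side is the intersection number of $\ev: M \to X^{k+2}$ with $B_0 \times \cdots \times B_{k+1}$. The locus in $M$ where two marked points coincide is a finite union of submanifolds of codimension two, so a generic cycle of complementary dimension misses its image. The intersection number is therefore the count in Theorem \ref{thm:indec}(ii).
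\end{proof}

\section{Pseudocycles and intersection numbers}\label{sec:pseudo}

The material here is standard; see \cite[Section 6.5]{MS}. We include it to make explicit the $1$-manifold used in Proposition \ref{prop:count}. Let $T$ be a closed oriented manifold.

\begin{defn}
A smooth map $f: M \to T$ from an oriented $d$-manifold is a \emph{pseudocycle} if its limit set
\[ \Bd(f) = \bigcap_{K \subset M \text{ compact}} \overline{f(M \smallsetminus K)} \]
lies in the image of a smooth map $r: V \to T$ with $\dim V \leq d-2$. Fix such an $r$, and let $W$ be a closed oriented manifold of dimension $\dim T - d$. A smooth map $W \to T$ is \emph{generic} if it is transverse to $f$ and misses the image of $r$. A smooth homotopy $[0,1] \times W \to T$ is \emph{generic} if it has these two properties and its ends are generic.
\end{defn}

\begin{lem}\label{lem:generic}
Every map $W \to T$ is homotopic to a generic map $c$, and then $I(c)$ is a finite set of signed points. Every homotopy between generic maps $c$ and $c'$ can be deformed, relative to its ends, to a generic homotopy $C$. Then $I(C)$ is a compact oriented $1$-manifold with boundary $\{1\} \times I(c') - \{0\} \times I(c)$. In particular, the signed count $f \cdot c$ of $I(c)$ depends only on the homotopy class of $c$.
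\end{lem}

\begin{proof}
The transversality theorem, applied relative to the ends in the case of a homotopy, makes the map transverse to both $f$ and $r$. Since $\dim W + 1 + \dim V < \dim T$, transversality to $r$ means missing its image. Transversality to $f$ makes $I(c)$ and $I(C)$ oriented manifolds of dimensions $0$ and $1$, with the stated boundary. They are closed subsets of $M \times W$ and $M \times [0,1] \times W$. If one of them were non-compact, it would contain a sequence whose $M$-coordinates leave every compact set and whose other coordinates converge. The image of $c$ or $C$ would then meet $\Bd(f)$, contrary to genericity.
\end{proof}

\begin{thebibliography}{Cam91}

\bibitem[BS01]{BS}
R.~F. Brown and H.~Schirmer, \emph{Nielsen root theory and Hopf degree theory}, Pacific J. Math. \textbf{198} (2001), 49--80.

\bibitem[Cam91]{Campana}
F.~Campana, \emph{On twistor spaces of the class $\mathcal{C}$}, J. Differential Geom. \textbf{33} (1991), 541--549.

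\bibitem[CM07]{CM}
K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov-Witten theory}, J. Symplectic Geom. \textbf{5} (2007), 281--356.

\bibitem[Deb01]{Debarre}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[FO99]{FO}
K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov-Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem[Hop30]{Hopf}
H.~Hopf, \emph{Zur Topologie der Abbildungen von Mannigfaltigkeiten. Zweiter Teil}, Math. Ann. \textbf{102} (1930), 562--623.

\bibitem[Kre15]{Krestiachine}
A.~Krestiachine, \emph{Donaldson hypersurfaces and Gromov-Witten invariants}, Ph.D. thesis, Humboldt-Universit\"at zu Berlin, 2015.

\bibitem[LP04]{LP}
Y.-P. Lee and R.~Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. \textbf{126} (2004), 1367--1379.

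\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, AMS Colloquium Publications 52, 2012.

\bibitem[Pie22]{Pieloch}
A.~Pieloch, \emph{Fundamental groups of rationally connected symplectic manifolds}, arXiv:2212.07882.

\bibitem[Qin25]{Qin}
Y.~Qin, \emph{Equivalence between Gromov-Witten invariants: Domain dependent perturbation and Kuranishi structure approaches}, arXiv:2507.04798.

\bibitem[Tho54]{Thom}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem[Zin08]{Zinger}
A.~Zinger, \emph{Pseudocycles and integral homology}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2741--2765.

\end{thebibliography}

\end{document}
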